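\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\uu}{\mathbf u}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}{\overline}

\title{Overlapping factors versus palindromic defect:\\ the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelantov\'a and Starosta proved that a recurrent word with finite $\Theta$-defect has infinitely many overlapping factors. We determine how fast the defect may grow before this conclusion fails. Let $\lambda$ be the exponential growth rate, in $m$, of the length of a longest rich square-free word on $m$ letters. If the prefixes of length $n$ of an infinite word over $k$ letters have defect at most $(1+o(1))\log_\lambda n\cdot\log_k\ln n$ for infinitely many $n$, then the word has infinitely many overlapping factors. Recurrence is not needed. The constant $1$ is optimal for every $k\ge2$ and every involutive antimorphism $\Theta$. We prove both statements for finite groups of symmetries. We also extend the inequality between factor and palindromic complexities for such groups to all lengths.

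\medskip\noindent
\emph{Keywords:} palindromic defect, overlaps, rich square-free words, symmetries.

\noindent\emph{MSC:} 68R15.
\end{abstract}

\section{Introduction}

A word of length $n$ has at most $n$ distinct non-empty palindromic factors \cite{DJP}. The number of missing palindromes is its defect \cite{BHNR}, and words with defect zero are called rich. Replacing reversal by an involutive antimorphism $\Theta$ gives the $\Theta$-defect $D_\Theta$. Pelantov\'a and Starosta discovered that many palindromes force repetitions: a recurrent word with finite $\Theta$-defect has infinitely many overlapping factors \cite[Theorem 4]{PS13}.

Later work has examined the conclusion of this theorem for rich words. Their least critical exponent is known on two, three and four letters \cite{CMR,CMP,DMP}. Their asymptotic critical exponent can be arbitrarily close to $2$ \cite{DKP}. Vesti \cite{Ve} removed the recurrence assumption for squares in rich words. He also studied the length $r(m)$ of a longest rich square-free word on $m$ letters, and his bounds give
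\begin{equation}\label{eq:lambda}
2.008\le\lambda\le2.237,\qquad\text{where}\quad \lambda=\lim_{m\to\infty}r(m)^{1/m}.
\end{equation}

In this article we examine the hypothesis. How slowly can the defect grow in a word with only finitely many overlapping factors? The theorem of \cite{PS13} gives no rate, and we know of none in the literature. Over $k\ge2$ letters the answer is
\begin{equation}\label{eq:Phi}
\Phi(n)=\log_\lambda n\cdot\log_k\ln n .
\end{equation}
By Theorem \ref{thm:main}, every infinite word $\uu=u_1u_2\cdots$, recurrent or not, such that
\begin{equation}\label{eq:hyp}
\liminf_{n\to\infty}\frac{D_\Theta(u_1\cdots u_n)}{\Phi(n)}\le1
\end{equation}
has infinitely many overlapping factors. It even has factors $xxx'$ in which $x'$ is an arbitrarily long prefix of $xx\cdots$. By Theorem \ref{thm:sharp}, the constant $1$ in \eqref{eq:hyp} cannot be increased for any $k$ and $\Theta$, even if $\uu$ is recurrent and $\liminf$ is replaced by $\limsup$. The threshold is thus identified exactly in terms of $\lambda$. We do not determine the numerical value of $\lambda$.

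We work throughout with a finite group $G$ of morphisms and antimorphisms. The statements above are the case $G=\{\Id,\Theta\}$. For languages closed under $G$, \cite[Theorem 22]{PS13} generalizes an inequality of \cite{BMP} to
\begin{equation}\label{eq:old}
\Delta\Cc(n)+\#G\ \ge\sum_{\Theta\in G^{(2)}}\bigl(\Pc_\Theta(n)+\Pc_\Theta(n+1)\bigr),
\end{equation}
provided every factor of length $n$ contains all letters. Here $\Cc$ is the factor complexity, $\Pc_\Theta$ is the $\Theta$-palindromic complexity, and $G^{(2)}$ is the set of involutive antimorphisms in $G$. Theorem \ref{thm:ineq} gives a form of \eqref{eq:old} valid for every $n$ without this proviso, as asked in \cite[Problem 4]{PS13}. It also shows that avoiding overlaps forces the accumulated difference of the two sides to exceed $\#G\cdot\Phi$.

Section \ref{sec:overlaps} proves that overlaps are forced, Section \ref{sec:ineq} treats the inequality, and Section \ref{sec:examples} constructs the examples. The last section lists what remains open.

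\section{Preliminaries}

Fix an alphabet $\A$ with $k\ge2$ letters. Positions in words are numbered from $1$. A \emph{central factor} of a word is obtained by deleting equally many letters at both ends. The reversal mapping is denoted by $R$, and $\Delta f(n)=f(n+1)-f(n)$.

\subsection{Groups of symmetries and their palindromes}

The symbol $G$ denotes a finite group of morphisms and antimorphisms of $\A^*$ which permute the letters. We assume that $G$ contains an antimorphism. The morphisms in $G$ form a subgroup $G^+$ of index two. Words in the same $G$-orbit are \emph{equivalent}, and the orbits are called \emph{classes}.

A \emph{$G$-palindrome} is a word fixed by some antimorphism in $G$. Its central factors are fixed by the same antimorphism, and all words equivalent to it are $G$-palindromes. If $x=\Theta'(x)$, then $\Theta(x)=\Theta\Theta'(x)$. Hence \emph{two equivalent $G$-palindromes are always related by an element of $G^+$}.

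\subsection{$G$-defect}

For $w=w_1\cdots w_n$, let $\delta(w)$ be $n$ minus the number of classes of non-empty $G$-palindromic factors of $w$. Let $\gamma(w)\le k$ be the number of classes of letters of $w$ that are not $G$-palindromes. The \emph{$G$-defect} \cite{PS14} is
\[
D_G(w)=\delta(w)-\gamma(w).
\]
For $G=\{\Id,\Theta\}$ it equals $D_\Theta(w)$.

Let $s(i)$ be the length of the longest $G$-palindromic suffix of $w_1\cdots w_i$. The position $i$ is \emph{new} if $s(i)\ge1$ and no word equivalent to this suffix ends before $i$. Otherwise it is \emph{old}. A proper suffix of a $G$-palindrome is equivalent to a proper prefix. So, as in \cite{DJP}, the first occurrence of a class of non-empty $G$-palindromes is always a longest $G$-palindromic suffix. These classes therefore correspond bijectively to the new positions, and $\delta(w)$ is the number of old positions.

Consequently $\delta$ does not decrease when a letter is appended. Since $\delta$ is $G$-invariant, the same holds when a letter is prepended. Thus
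\begin{equation}\label{eq:mono}
\delta(f)\le\delta(w)\qquad\text{for every factor $f$ of $w$.}
\end{equation}

\subsection{Overlaps}

Let $d,e\ge1$. A word $y$ of length $2d+e$ is a \emph{$G$-overlap} with \emph{shift} $d$ and \emph{excess} $e$ if there is $\varphi\in G^+$ such that $y_{i+d}=\varphi(y_i)$ for $1\le i\le d+e$.

For $G=\{\Id,\Theta\}$ this says that $y$ has period $d$. Let $d'$ be the largest multiple of $d$ with $2d'<|y|$. Then $2d'\ge|y|/2$, and the prefix of $y$ of length $2d'+1$ has the form $xxa$, where $a$ is the first letter of $x$. So unbounded excess implies infinitely many overlapping factors in the sense of \cite{PS13}.

For an integer $E\ge0$, a word is \emph{$E$-tame} if
\begin{itemize}
\item[(T1)] none of its factors is a $G$-overlap with excess greater than $E$, and
\item[(T2)] no element of $G^+\setminus\{\Id\}$ fixes any of its factors of length greater than $E$.
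\end{itemize}
An infinite word is \emph{$G$-faithful} if it satisfies (T2) for some $E$. For $G=\{\Id,\Theta\}$ every word is $G$-faithful. For general $G$ it suffices that all long factors contain all letters, which is the hypothesis of \eqref{eq:old}.

\subsection{Rich square-free words}

Richness always refers to classical palindromes. Put $r(0)=0$ and $b(m)=2r(m-1)+2$. For words $x$ and $v=v_1\cdots v_N$ over disjoint alphabets, put
\[
x\star v=x\,v_1\,x\,v_2\cdots x\,v_N\,x .
\]

\begin{lem}\label{lem:lambda}
If $x$ and $v$ are square-free, so is $x\star v$. There is a rich square-free palindrome of length $b(m)-1$ on $m$ letters. The limit in \eqref{eq:lambda} exists, and $r(m)+1\le\lambda^{m+1}$.
\end{lem}

\begin{proof}
A square in $x\star v$ either lies in a copy of $x$, or becomes a square in $v$ when the letters of $x$ are erased. This proves the first claim. If $y$ is rich and square-free and $a$ is a new letter, then $yaR(y)$ is square-free. It is rich, since it contains the palindromes of $y$ and $|y|+1$ palindromes centred at $a$. This proves the second claim.

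Let $x$ be a rich palindrome and let $v$ be rich. Each non-empty palindromic factor $p$ of $v$ gives $|x|+1$ palindromes in $x\star v$, obtained by deleting $0,\dots,|x|$ letters at both ends of $x\star p$. With those of $x$, we get $|x|+|v|(|x|+1)=|x\star v|$ distinct non-empty palindromes, so $x\star v$ is rich. Hence $r(m+m'-1)+1\ge b(m)(r(m'-1)+1)$, that is, $b(m+m')\ge b(m)b(m')$. By Fekete's lemma, $b(m)^{1/m}$ converges to its supremum, which gives the last claim.
\end{proof}

The bounds in \eqref{eq:lambda} follow from Vesti's theorem \cite{Ve} that $2.008^m\le r(m)\le2.237^m$ for $m\ge5$.

\section{Overlapping factors in words with slowly growing defect}\label{sec:overlaps}

\begin{thm}\label{thm:main}
Let $\uu$ be a $G$-faithful infinite word, and let $d_G(n)$ be the least $G$-defect of its factors of length $n$. If
\[
\liminf_{n\to\infty}\frac{d_G(n)}{\Phi(n)}\le1,
\]
then $\uu$ contains $G$-overlaps with arbitrarily large excess.
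\end{thm}

For $G=\{\Id,\Theta\}$ this includes the statement made at \eqref{eq:hyp}. The plan is to start from a tame word of length $n$ and small defect $D$, and to extract a rich square-free word of length $n^{1-o(1)}$ on at most about $D/\log_k\ln n$ letters. Until the end of Proposition \ref{prop:finite}, $w$ is an $E$-tame word of length $n$ and $\delta=\delta(w)$.

\subsection{Families of palindromic intervals}

A non-empty interval of positions of $w$ is \emph{palindromic} if it carries a $G$-palindrome. If $J=[i,j]$ is palindromic and $I\subseteq J$, the \emph{reflection} of $I$ in $J$ is $\{i+j-x: x\in I\}$. It carries the image of the word on $I$ under an antimorphism of $G$. The \emph{hull} of two intervals is the least interval containing both.

Reflections generate an equivalence relation on palindromic intervals, and we call its equivalence classes \emph{families}. (For single positions this relation is studied in \cite{HHZ}.) The members of a family carry equivalent words. Their common length is the \emph{length} of the family, and we order them from left to right. The hull of two consecutive members is a \emph{link}. Put $\sigma(t)=\#\{i:s(i)=t\}$.

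\begin{lem}\label{lem:chain}
Every link is palindromic. A palindromic interval is the first member of its family if and only if it is the longest palindromic interval with its right end. In particular, there are $\sigma(t)$ families of length $t$.
\end{lem}

\begin{proof}
For palindromic intervals $I,I'$ of length $t$, write $I\to I'$ if $I'$ is the reflection of $I$ in the shortest palindromic interval $J$ of length greater than $t$ that starts where $I$ starts. By reflection in $J$, it is equivalent to require that $J$ be the shortest such interval that ends where $I'$ ends. So each interval has at most one successor and at most one predecessor. An interval ending at $i$ has a predecessor exactly when $s(i)>t$. The relation $\to$ thus divides the palindromic intervals into chains, and each chain lies in a family.

It remains to show that $I$ and its reflection $I'\ne I$ in any palindromic interval lie in one chain. We may assume that $I$ is to the left of $I'$. Their hull $J$ is central in that interval, hence palindromic, and we use induction on $|J|$. The successor $I_1$ of $I$ exists and lies in $J$. If $I_1=I'$, we are done. Otherwise let $I_2$ be the reflection of $I_1$ in $J$. Then $I_2\to I'$. Either $I_1=I_2$, or they are reflections of each other in a shorter central subinterval of $J$, and the induction hypothesis applies.
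\end{proof}

A class of non-empty $G$-palindromes is \emph{split} if its occurrences in $w$ form more than one family. By Lemma \ref{lem:chain}, each of these families except the first has its first member ending at its own old position. Hence
\begin{equation}\label{eq:split}
\text{at most $\delta$ classes are split, and each class has at most $\delta+1$ families.}
\end{equation}

Part (b) of the next lemma is a version of the argument in \cite[Theorem 4]{PS13}, and of Vesti's observation \cite{Ve} that the middle letter of a rich square-free palindrome occurs only once.

\begin{lem}\label{lem:centre}
\textup{(a)} If a $G$-palindromic factor $y$ of $w$ has a proper $G$-palindromic prefix $x$, then $2|x|-|y|\le E$.

\textup{(b)} Let $C$ be a central subinterval of a palindromic interval $J$, with $|C|>E$. Then $C$ is the only member of its family contained in $J$.
\end{lem}

\begin{proof}
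(a) The suffix of $y$ of length $|x|$ is equivalent to $x$, so it is $\varphi(x)$ for some $\varphi\in G^+$. If $2|x|-|y|$ is positive, then $y$ is a $G$-overlap with shift $|y|-|x|$ and this excess.

(b) Otherwise, by symmetry, $J$ contains a member to the left of $C$. So it contains the predecessor $C'$ of $C$, say $d$ positions to the left. The hull of $C'$ and its reflection in $J$ is palindromic of length $2d+|C|$. It begins with a link of length $d+|C|$. Now (a) gives $|C|\le E$, a contradiction.
\end{proof}

The next lemma bounds the number of returns to a long palindrome by the number of families of short palindromes. Its reflection argument is close to the Compatibility Lemma for rich words in \cite{DMP}.

\begin{lem}\label{lem:links}
Let $t>E$ and let $F$ be a family of length at least $t+2$. The words on the links of $F$ belong to at most $\sigma(t)+\sigma(t+1)$ classes.
\end{lem}

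\begin{proof}
Each link has a central subinterval of length $t$ or $t+1$, which we call its \emph{core}. It suffices to prove that two links $J,J'$ whose cores lie in the same family $M$ carry equivalent words.

First, no member of $M$ is contained in a member of $F$. Otherwise, reflecting in successive links of $F$, we find a member of $M$ inside the left member of $F$ in $J$. By Lemma \ref{lem:centre}(b) it is the core of $J$. By symmetry the core then lies in both members of $F$ in $J$. But these share at most $E<t$ positions, by Lemma \ref{lem:centre}(a).

So no interval of $F\cup M$ contains another, and ordering these intervals by left ends or by right ends gives the same list. Call the hull of two neighbours in this list a \emph{switch} if they belong to different families. Two successive switches lie at the two ends of a maximal run of members of one family. This run is flanked by consecutive members of the other family. The hull of the flanking members is a link, and it contains no intervals of the list besides them and the run. Reflection in this link exchanges the flanking members and reverses the run. It therefore maps the first switch onto the second.

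The switches alternate between the types ``$F$ then $M$'' and ``$M$ then $F$''. Two switches of the same type are an even number of reflections apart, so their words are related by an element of $G^+$.

By Lemma \ref{lem:centre}(b), the part of $J$ from its left end to the right end of its core is a switch of the first type, and likewise for $J'$. Let $y,y'$ be the words on $J,J'$, and let $x,x'$ be their prefixes on these switches. Then $x'=\varphi(x)$ for some $\varphi\in G^+$. The cores have equal length, so $|y|=|y'|$. The $G$-palindromes $\varphi(y)$ and $y'$ share the prefix $x'$, which covers their first half and their core. The antimorphisms fixing them both fix the word on the core of $J'$, so they coincide by (T2). Hence $\varphi(y)=y'$.
\end{proof}

\subsection{Extracting a rich square-free word}

Coding by returns to a palindrome is a known way to pass from finite defect to richness \cite{BPS11}. We need a version for finite words.

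\begin{lem}\label{lem:derived}
Let $p$ be a $G$-palindromic factor of $w$ with $|p|>E$. Suppose that no word of a split class has a prefix equivalent to $p$. Then the occurrences of the class of $p$ form one family $I_0,\dots,I_N$. If $v_j$ is the class of the word on the link of $I_{j-1}$ and $I_j$, then $v=v_1\cdots v_N$ is rich and square-free.
\end{lem}

\begin{proof}
The class of $p$ is not split, since $p$ is a prefix of itself. For $a<b$, let $v(a,b)=v_{a+1}\cdots v_b$, and let $W(a,b)$ be the word on the hull of $I_a$ and $I_b$. We claim that
\begin{equation}\label{eq:lift}
v(a,b)=v(a',b')\quad\Longrightarrow\quad W(a',b')=\varphi(W(a,b))\ \text{ for some }\varphi\in G^+.
\end{equation}
Indeed, the words on corresponding links are related by elements of $G^+$. The elements for two consecutive links agree on the word on their common member, so they are equal by (T2).

Suppose $v(a,b)=v(b,c)$. The words $W(a,b)$ and $W(b,c)$ overlap on $I_b$. By \eqref{eq:lift}, $W(a,c)$ is a $G$-overlap with excess $|p|>E$, which is impossible. So $v$ is square-free.

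Let $1\le b\le N$, and let $J$ be the longest palindromic interval ending where $I_b$ ends. It contains $I_{b-1}$, and by reflection it begins with some $I_a$, $a<b$. Reflection in $J$ reverses the sequence of links in $J$, so $v(a,b)$ is a palindrome. By Lemma \ref{lem:chain}, $J$ is the first member of its family. If $v(a,b)$ occurred earlier in $v$, then by \eqref{eq:lift} the class of $W(a,b)$ would be split, contrary to the hypothesis. So at each position of $v$ a palindrome ends for the first time, and $v$ is rich.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $h\ge1$ be an integer. Let $Q$ be the number of classes of non-empty $G$-palindromic factors of $w$ of length at most $E+2h+2$, and put $\mu=\delta+Q+E+2h+2$. Then
\[
n\le\lambda^{1+\mu/h}\,\mu^{3\log_2\mu+9}.
\]
\end{proposition}

\begin{proof}
Put $L=E+2h+1$, $m=\lfloor\mu/h\rfloor$ and $\nu=\lceil\log_2\mu\rceil+1$. Since $3\nu+3\le3\log_2\mu+9$, we may assume $n\ge\mu^{3\nu+3}$.

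\emph{Step 1: long families have few classes of links.} At most $Q$ new positions have $s(i)\le L+1$, so
\begin{equation}\label{eq:sigma}
\sum_{t=1}^{L+1}\sigma(t)\le\delta+Q\le\mu .
\end{equation}
Hence one of the $h$ numbers $t=E+1,E+3,\dots,E+2h-1$ satisfies $\sigma(t)+\sigma(t+1)\le m$. By Lemma \ref{lem:links}, the links of every family of length at least $L$ belong to at most $m$ classes.

\emph{Step 2: a long family with many members.} Every factor $f$ of $w$ of length $\mu$ contains a $G$-palindrome of length $L$ or $L+1$. Otherwise it contains no longer one either, and $\delta(f)\ge\mu-Q>\delta$ contradicts \eqref{eq:mono}. So there are at least $\lfloor n/\mu\rfloor\ge n/\mu^2$ palindromic intervals of these two lengths. By \eqref{eq:sigma}, some family $F_0$ of length $L_0\ge L$ has at least $n/\mu^3$ members.

Suppose that $j<\nu$ and that a family $F_j$ has length $L_j\ge L$ and $N_j\ge n/\mu^{3j+3}\ge2$ members. By Step 1 and \eqref{eq:split}, its $N_j-1$ links belong to at most $m(\delta+1)\le\mu^2$ families. One of these, $F_{j+1}$, has at least $(N_j-1)/\mu^2\ge N_j/\mu^3$ members. By Lemma \ref{lem:centre}(a), its length satisfies $L_{j+1}-E\ge2(L_j-E)$. We arrive at a family $F_\nu$ with at least $n/\mu^{3\nu+3}$ members and with length
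\[
L_\nu\ge E+2^\nu(2h+1)\ge E+6\mu\ge L+4\delta .
\]

\emph{Step 3: avoiding the split classes.} The word on a member of $F_\nu$ has at least $2\delta+1$ central factors of length at least $L$. By \eqref{eq:split}, at least $\delta+1$ of them lie in classes that are not split. Call these the candidates.

Suppose that two candidates $p',p$, with $|p'|<|p|$, are equivalent to prefixes of words of the same split class. Equivalent $G$-palindromes are related by morphisms, so $p$ has a prefix equivalent to $p'$. An occurrence of $p$ then contains two occurrences of the class of $p'$, one initial and one central. They lie in one family, contrary to Lemma \ref{lem:centre}(b). So each split class rules out at most one candidate, and some candidate $p$ satisfies the hypothesis of Lemma \ref{lem:derived}.

The class of $p$ occurs at the centre of every member of $F_\nu$. Lemma \ref{lem:derived} gives a rich square-free word of length at least $n/\mu^{3\nu+3}-1$. By Step 1 it has at most $m$ distinct letters. Thus $n/\mu^{3\nu+3}\le r(m)+1\le\lambda^{m+1}$.
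\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the excess of the $G$-overlaps in $\uu$ is bounded. Then $\uu$ is $E$-tame for some $E$, and in particular it avoids $a^{E+3}$ for each letter $a$. Cutting factors into pieces of length $E+3$, we see that $\uu$ has $O(\kappa^j)$ factors of length $j$, where
\[
1<\kappa=(k^{E+3}-1)^{1/(E+3)}<k .
\]
Let $w$ be a factor of large length $n$ with $D_G(w)\le2\Phi(n)$. Apply Proposition \ref{prop:finite} with $h=\lfloor\log_\kappa\ln n\rfloor$. A $G$-palindrome of length $j$ is determined by its prefix of length $\lceil j/2\rceil$ and an element of $G$. So $Q=O(\kappa^h)=O(\ln n)$ and $\mu=D_G(w)+O(\ln n)$. Taking logarithms gives $\log_\lambda n\le\mu/h+O((\ln\ln n)^2)$, and hence
\[
D_G(w)\ge h\log_\lambda n-O(\ln n)=\frac{\ln k}{\ln\kappa}\,\Phi(n)-O(\ln n).
\]
Therefore $\liminf d_G(n)/\Phi(n)\ge\min\{2,\ln k/\ln\kappa\}>1$, contrary to the hypothesis.
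\end{proof}

\begin{remark}
The Thue--Morse word is overlap-free, but it has $G$-defect zero for the group $G$ generated by $R$ and the exchange of letters \cite{PS13,PS14}. The $G$-overlaps promised by Theorem \ref{thm:main} are visible: the image of $010$ under the $j$-th power of the Thue--Morse morphism has shift $2^j$ and excess $2^j$.
\end{remark}

\section{Words with language closed under a group of symmetries}\label{sec:ineq}

Let the language of $\uu$ be closed under $G$. For $\varphi\in G^+$ and $\Theta\in G\setminus G^+$, let $\Cc_\varphi(n)$ and $\Pc_\Theta(n)$ count the factors of length $n$ fixed by $\varphi$ and by $\Theta$, respectively. Thus $\Cc_{\Id}=\Cc$. Put
\[
T_G(n)=\#G+\sum_{\varphi\in G^+}\Delta\Cc_\varphi(n)-\sum_{\Theta\in G\setminus G^+}\bigl(\Pc_\Theta(n)+\Pc_\Theta(n+1)\bigr).
\]
If (T2) holds and $n>E$, the terms with $\varphi\ne\Id$ or $\Theta^2\ne\Id$ vanish, and $T_G(n)$ is the difference of the two sides of \eqref{eq:old}.

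Part (a) below combines Burnside's lemma with a count of classes related to the graph arguments of \cite{PS13,BDP}. For $G=\{\Id,R\}$, part (b) is a truncated form of the Brlek--Reutenauer identity proved in \cite{BPS13}.

\begin{thm}\label{thm:ineq}
Let $\uu$ be an infinite word with language closed under $G$.
\begin{itemize}
\item[\textup{(a)}] For every $n\ge0$, the number $T_G(n)$ is a non-negative multiple of $\#G$.
\item[\textup{(b)}] For every $N\ge1$, we have $\sum_{n=1}^{N-1}T_G(n)\ge\#G\cdot D_G(u_1\cdots u_N)$.
\item[\textup{(c)}] If $\uu$ is $G$-faithful and its $G$-overlaps have bounded excess, then $\sum_{n=1}^{N-1}T_G(n)>\#G\cdot\Phi(N)$ for all large $N$.
\end{itemize}
\end{thm}

\begin{proof}
Let $c(n)$ be the number of classes of factors of length $n$, and let $\pi(n)$ be the number of those that consist of $G$-palindromes. Burnside's lemma gives $\#G\cdot c(n)=\sum_\varphi\Cc_\varphi(n)+\sum_\Theta\Pc_\Theta(n)$. Exactly half of the stabilizer of a $G$-palindrome consists of antimorphisms, so $\#G\cdot\pi(n)=2\sum_\Theta\Pc_\Theta(n)$. Hence
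\[
T_G(n)=\#G\cdot\bigl(c(n+1)-c(n)+1-\pi(n+1)\bigr).
\]

Let $\rho(i)\in[1,i]$ be the length of the shortest suffix of $u_1\cdots u_i$ such that no equivalent word ends before $i$. All longer suffixes have the same property. So the positions $i\ge n\ge1$ with $\rho(i)\le n$ correspond to the classes of factors of length $n$. This gives $\#\{i:\rho(i)\le n\}=c(n)+n-1$, which also holds for $n=0$. Thus exactly $c(n+1)-c(n)+1$ positions have $\rho(i)=n+1$.

At a new position $\rho(i)=s(i)$, because each proper suffix of a $G$-palindrome is equivalent to a proper prefix. So exactly $\pi(n+1)$ new positions have $\rho(i)=n+1$. Therefore $T_G(n)/\#G$ is the number of old positions with $\rho(i)=n+1$, which proves (a).

The old positions with $\rho(i)=1$ are the first occurrences of the classes of letters that are not $G$-palindromes. Hence $D_G(u_1\cdots u_N)$ is the number of old positions $i\le N$ with $\rho(i)\ge2$. Since $\rho(i)\le i$, this proves (b). Part (c) follows from (b) and Theorem \ref{thm:main}.
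\end{proof}

\section{Examples of words near the threshold}\label{sec:examples}

\begin{thm}\label{thm:sharp}
Let $G$ contain an involutive antimorphism $\Theta$, and let $\eta>1$. There is a recurrent $G$-faithful word $\uu$ over $\A$, with language closed under $\Theta$, which has only finitely many squares and $G$-overlaps among its factors and satisfies
\[
\limsup_{n\to\infty}\frac{D_G(u_1\cdots u_n)}{\Phi(n)}<\eta .
\]
\end{thm}

We iterate the product $\star$ with ever new letters and encode these letters by palindromes over $\A$. The codewords of successive levels are built from successive prefixes of one de Bruijn word. As a result, a new letter of level $j$ costs only about $\log_kj$ in defect. We use two published results.
\begin{itemize}
\item For $K\ge3$ there is an infinite \emph{de Bruijn word} on $K$ letters: for every $\ell\ge1$, its prefix of length $K^\ell+\ell-1$ contains each word of length $\ell$ exactly once \cite{BH}.
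\item There is an infinite ternary word with no factor of exponent greater than $7/4$ \cite{De}.
\end{itemize}

By Lemma \ref{lem:lambda}, we can fix a rich square-free palindrome $V=v_1\cdots v_N$ on $m$ letters with
\begin{equation}\label{eq:V}
\frac{m\ln\lambda}{\ln(N+1)}<\sqrt\eta .
\end{equation}

\subsection{The construction}

Let $\tau$ be a large integer. Consider the words of $\A^{\tau^2}$ that have no run of $\tau-1$ equal letters and are fixed by no element of $G\setminus\{\Id\}$. The first condition excludes a proportion at most $\tau^2k^{2-\tau}$ of all words. A non-identical morphism fixes at most $(k-2)^{\tau^2}$ words, and an antimorphism fixes at most $k^{\lceil\tau^2/2\rceil}$. So at least half of all words remain.

Let $B$ contain one word from each class of the remaining words. Then $\#B\ge k^{\tau^2}/(2\#G)$, and $\ov B=\Theta(B)$ is disjoint from $B$. We treat $B\cup\ov B$ as an alphabet and extend $y\mapsto\ov y=\Theta(y)$ to an antimorphism on words over it. Fix distinct $a,b\in\A$ and define a morphism $\psi$ by the \emph{blocks}
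\[
\psi(y)=a^\tau\,b\,y\,\Theta(b)\,\Theta(a)^\tau\qquad(y\in B\cup\ov B).
\]
They have length $q=\tau^2+2\tau+2$, and $\psi(\ov x)=\Theta(\psi(x))$ for all words $x$.

Put $K=\lfloor(\#B-m)/3\rfloor$. Since $\ln K=\tau^2\ln k+O(1)$, we can fix $\tau$ so large that
\begin{equation}\label{eq:K}
K\ge N+2\qquad\text{and}\qquad\frac{q\ln k}{\ln K}<\sqrt\eta .
\end{equation}
Identify the alphabet of $V$ and the set $\{1,\dots,K\}\times\{1,2,3\}$ with disjoint subsets of $B$. Let $\mathbf z=z_1z_2\cdots$ be a word over the second subset whose two coordinates are the two infinite words cited above. Put $Z_j=z_1\cdots z_j$, with $Z_0$ empty.

Let $V^{(j)}=(j,v_1)\cdots(j,v_N)$ be a copy of $V$ on new letters, which we call letters of \emph{level} $j$. Put $S_0=\varepsilon$ and $S_j=S_{j-1}\star V^{(j)}$. These palindromes converge to an infinite word $\mathbf s$, which is square-free by Lemma \ref{lem:lambda}. Of any two adjacent letters of $\mathbf s$, at least one has level $1$. Define a morphism $\chi$ by the \emph{codewords}
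\[
\chi(j,v)=Z_{j-1}\,v\,\ov v\,\ov{Z_{j-1}},
\]
and put $\uu=\psi(\chi(\mathbf s))$. The prefixes $\psi(\chi(S_j))$ are fixed by $\Theta$, and each occurs at least twice in the next. So $\uu$ is recurrent and its language is closed under $\Theta$.

\subsection{Repetitions}

\begin{lem}\label{lem:sync}
Let $|x|\ge2q$ and $\varphi\in G^+$. If $x$ and $\varphi(x)$ both occur in concatenations of blocks, then $\varphi=\Id$ and their starting positions are congruent modulo $q$.
\end{lem}

\begin{proof}
In a concatenation of blocks, consider the positions that lie in no run of $\tau$ equal letters. They form separate stretches of length $\tau^2+2$, namely the middle parts $by\Theta(b)$. The word $x$ contains a whole block $\psi(y)$. Every run that meets the middle part of $\varphi(\psi(y))$ stays within that part and is shorter than $\tau$. So $\varphi(\psi(y))$ is aligned with a block $\psi(y')$, and $\varphi(y)=y'$. By the choice of $B$, we have $y'\in\{y,\Theta(y)\}$, and $y$ has trivial stabilizer. Thus $\varphi\in\{\Id,\Theta\}$, and so $\varphi=\Id$.
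\end{proof}

\begin{lem}\label{lem:near}
The word $\chi(\mathbf s)$ has no factor $fcf$ with $c$ a letter and $|f|\ge4$.
\end{lem}

\begin{proof}
The boundaries between codewords are exactly the places where a letter of $\ov B$ is followed by a letter of $B$. If the first half of one codeword is a prefix of another codeword, then the two are equal, because the first letter of $V$ in a codeword and its position identify it. The same holds for second halves and suffixes.

Suppose first that $f$ has a boundary in its interior. Write $f=f_1\chi(y)f_2$, where $f_1$ and $f_2$ are non-empty and have no interior boundary. In the first copy of $f$, the word $f_1$ is a suffix of a codeword $\chi(\alpha)$. In the second copy, $f_2$ is a prefix of a codeword $\chi(\beta)$. The word $f_2cf_1$ consists of one or two codewords, since any interior boundary is adjacent to $c$.
\begin{itemize}
\item If $f_2cf_1=\chi(\xi)$, then $f_1$ or $f_2$ covers half of this word of even length. So $\alpha=\xi$ or $\beta=\xi$, and the factor $\alpha y\xi y\beta$ of $\mathbf s$ contains a square.
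\item If $f_2cf_1=\chi(\xi)\chi(\xi')$, then $f_2$ misses at most one letter of $\chi(\xi)$, and $f_1$ misses at most one letter of $\chi(\xi')$. So $\beta=\xi$ and $\alpha=\xi'$, and the factor $\alpha y\xi\xi'y\beta$ of $\mathbf s$ is a square.
\end{itemize}
Both cases are impossible.

So each copy of $f$ lies within one codeword. These codewords have level at least $2$, as $|f|\ge4$. They are not adjacent, and only one letter separates the copies. Hence $fcf$ lies within a single codeword. It cannot meet both halves, since then $f$ would begin in $B$ and end in $\ov B$, and a letter of $\ov B$ would precede a letter of $B$. By symmetry we may assume that $fcf$ lies in the first half $Z_{j-1}v$. Its last letter occurs twice in it, so it lies in $Z_{j-1}$. But $fcf$ has exponent at least $9/5>7/4$, contrary to the choice of $\mathbf z$.
\end{proof}

By Lemma \ref{lem:sync}, $\uu$ is $G$-faithful. Suppose that $\uu$ has a factor $x\varphi(x)$ with $\varphi\in G^+$ and $|x|\ge5q$. Then $\varphi=\Id$ and $|x|=dq$ with $d\ge5$. This factor contains $2d-1$ consecutive whole blocks, which repeat with period $d$. That contradicts Lemma \ref{lem:near}.

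A $G$-overlap of length at least $20q$ would begin with such a factor. This is clear if its shift is at least $5q$. Otherwise use a multiple of the shift in $[5q,10q)$ and the corresponding power of the morphism. So all squares and $G$-overlaps in $\uu$ are shorter than $20q$.

\subsection{The defect}

Put $X_j=\ov{Z_j}\,\chi(S_j)\,Z_j$. Then $\ov{X_j}=X_j$, the word $X_0$ is empty, and
\begin{equation}\label{eq:X}
X_j=\ov{z_j}\;X_{j-1}\,v_1\ov{v_1}\,X_{j-1}\cdots X_{j-1}\,v_N\ov{v_N}\,X_{j-1}\;z_j .
\end{equation}

\begin{lem}\label{lem:count}
As $j\to\infty$, we have $\delta(\psi(X_j))\le qmj\log_Kj+O(j)$.
\end{lem}

\begin{proof}
Put $\ell=\lceil\log_Kj\rceil$. By the de Bruijn property, the words $\zeta_i=z_{i-\ell}\cdots z_{i-1}$ with $\ell<i\le j$ are distinct. An occurrence of a letter of $V$ in $X_j$ lies in a codeword of some level $i'\le j$. It is preceded by $Z_{i'-1}$, and before that by a letter of $\ov B$. So it is preceded by $\zeta_i$ if and only if $i'=i$.

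Let $\ell<i\le j$, and let $p=p_1\cdots p_t$ be a non-empty palindromic factor of $V$. Its length $t$ is odd, since $V$ is square-free. By \eqref{eq:X}, the word
\[
\psi\bigl(X_{i-1}\,p_1\ov{p_1}\,X_{i-1}\cdots X_{i-1}\,p_t\ov{p_t}\,X_{i-1}\bigr)
\]
is a factor of $\psi(X_j)$ fixed by $\Theta$. Delete $e$ letters at both of its ends, where
\[
0\le e<q|X_{i-1}|\quad\text{if }t>1,\qquad 0\le e<q(|X_{i-1}|-\ell)\quad\text{if }t=1.
\]
We claim that different triples $(i,p,e)$ give inequivalent $G$-palindromes.

All these words have length at least $2q$, so by Lemma \ref{lem:sync} equivalent ones are equal. It remains to recover the triple from the word. Its centre is a block boundary, which fixes the division into blocks. The two central blocks are $\psi(v\ov v)$, where $v$ is the middle letter of $p$. They are preceded by $\psi(\zeta_i)$, which determines $i$. From this $v$ onwards, the letters of $V$ preceded by $\zeta_i$ spell the second half of $p$. Finally, the length determines $e$. This proves the claim.

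The rich word $V$ has $N$ non-empty palindromic factors, of which $m$ are letters. So level $i$ contributes
\[
q\bigl(N|X_{i-1}|-m\ell\bigr)=q\bigl(|X_i|-|X_{i-1}|-2N-2-m\ell\bigr)
\]
classes. Summing over $i$ gives
\[
\delta(\psi(X_j))\le q|X_\ell|+qj(m\ell+2N+2).
\]
By \eqref{eq:X} and \eqref{eq:K}, we have $|X_\ell|=O((N+1)^\ell)=O(K^\ell)=O(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Only the bound on the defect remains. Given $n\ge2$, put $j=\lceil\ln n/\ln(N+1)\rceil$. Since $|S_j|=(N+1)^j-1$, the word $u_1\cdots u_n$ is a prefix of $\psi(\chi(S_j))$, and hence a factor of $\psi(X_j)$. By \eqref{eq:mono} and Lemma \ref{lem:count},
\[
D_G(u_1\cdots u_n)\le\delta(\psi(X_j))\le(1+o(1))\,\frac{m\ln\lambda}{\ln(N+1)}\cdot\frac{q\ln k}{\ln K}\cdot\Phi(n).
\]
The product of the two fractions is less than $\eta$ by \eqref{eq:V} and \eqref{eq:K}.
\end{proof}

\section{Open problems}

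\begin{enumerate}
\item What is the value of $\lambda$? This is the asymptotic form of \cite[Problem 7]{PS13}. By Theorems \ref{thm:main} and \ref{thm:sharp}, it is equivalent to finding the optimal coefficient $1/(\ln\lambda\,\ln k)$ of $\ln n\,\ln\ln n$ for any one pair $k$, $\Theta$.

\item The words of Section \ref{sec:examples} are recurrent but not uniformly recurrent. Is the threshold the same for uniformly recurrent words?

\item For $\#G>2$, does Theorem \ref{thm:main} hold without $G$-faithfulness?

\item We do not claim that Theorem \ref{thm:ineq}(c) is optimal. What is the slowest possible growth of $\sum_{n<N}T_G(n)$ under its hypotheses?
\end{enumerate}

\end{document}
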